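\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Cubic wave equation on $\T^2$]
{A short proof of global existence for rough solutions of the defocusing cubic wave equation on $\T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Roy states that the equation
\[
\partial_{tt}u-\Delta u=-u^3
\]
has a global solution for all real data in $H^s(\T^2)\times H^{s-1}(\T^2)$, $s>\frac25$. We give a short proof. We follow the ordinary energy of every high dyadic truncation of the solution. Its variation is driven by a commutator, which is quadratically small by an identity of Constantin--E--Titi type. One linear Strichartz estimate, applied on short time intervals, then bounds the commutator. No multilinear multiplier theorem, fractional Leibniz rule or linear-nonlinear decomposition is needed.
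\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{Eqn:Wave}
\partial_{tt}u-\Delta u=-u^3,\qquad (u(0),\partial_tu(0))=(u_0,u_1),
\end{equation}
on $\T^2:=\R^2/\Z^2$, with real data in $\HH^s:=H^s(\T^2)\times H^{s-1}(\T^2)$. Throughout, $s>\frac25$, so that $H^s\subset L^3$. An \emph{$\HH^s$ solution} on an interval $J\ni0$ is a real function $u$ with $(u,\partial_tu)\in C(J,\HH^s)$ and
\begin{equation}\label{Eqn:Duhamel}
u(t)=\cos(tD)u_0+\frac{\sin(tD)}{D}u_1-\int_0^t\frac{\sin((t-t')D)}{D}u^3(t')\,dt',
\qquad D:=\sqrt{-\Delta}.
\end{equation}

The classical local theory (see \cite{LS} and \cite[Section 1]{Roy}) provides such a solution, unique in a Strichartz space, for a time that depends only on $s$ and on an upper bound for $\|(u_0,u_1)\|_{\HH^s}$.\footnote{In our range of $s$ this is a simple contraction argument. If $s\ge\frac12$ one works in $C_t\HH^s$ and uses $\|u^3\|_{H^{s-1}}\lesssim\|u\|_{H^s}^3$. If $s<\frac12$ one works in $L^8_tL^4_x$ and uses \eqref{Eqn:Strich} and $\|u^3\|_{H^{-1/2}}\lesssim\|u\|_{L^4}^3$.} The solution therefore has a maximal interval of existence $(T_-,T_+)$, and its $\HH^s$ norm is unbounded near any finite endpoint. The conserved energy
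\[
E(u(t)):=\int_{\T^2}\Big(\frac12|\partial_tu|^2+\frac12|\nabla u|^2+\frac14u^4\Big)\,dx
\]
excludes this when $s\ge1$, but it is in general infinite when $s<1$. Global existence was obtained for $s\ge\frac12$ by Bourgain \cite{Bou}, and for $s>\frac25$ by Roy \cite{Roy}. Our purpose is to give a simpler proof of the latter result.

\begin{thm}[Roy]\label{Thm:Main}
Let $s>\frac25$ and let $(u_0,u_1)\in H^s(\T^2)\times H^{s-1}(\T^2)$ be real. Then the solution of \eqref{Eqn:Wave} is global: $T_+=\infty$ and $T_-=-\infty$.
\end{thm}

Here are the ideas and the plan. Let $S_M$ be a smooth truncation to frequencies $\lesssim M$ (Section \ref{Sec:Notation}). A weighted sum of the energies $E(S_Mu)$ over dyadic $M\ge N$ controls the $\HH^s$ norm, and Section \ref{Sec:Strategy} sets up a continuity argument for this sum. As long as the sum is bounded, fixed-time estimates already control each dyadic piece of $u^3$ (Section \ref{Sec:Kinetic}). So the nonlinearity can be treated as a given forcing term, and the dispersive bounds follow from the linear theory, with no further bootstrap. The variation of $E(S_Mu)$ is driven by $S_M(u^3)-(S_Mu)^3$. Since $S_M$ is an average, this commutator contains no term that is linear in the oscillation of $u$ at scale $M^{-1}$, and H\"older's inequality is enough to estimate it (Section \ref{Sec:Prelim}). These facts are combined in Section \ref{Sec:Global}.

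\begin{rem}
The only earlier proof of Theorem \ref{Thm:Main} that we know is that of \cite{Roy}. It uses the $I$-method \cite{CKSTT} to reach $s>\frac49$, and then an adapted linear-nonlinear decomposition to reach $s>\frac25$. It relies on a Leibniz rule for $\langle D\rangle^\alpha I$, the Coifman--Meyer theorem and its transference to the torus, a case analysis in four frequencies, nonlinear estimates in several Strichartz norms, and interpolation with the potential energy. None of these appears below. We do keep from \cite{CKSTT,Roy} the principle of almost conservation. We also keep from \cite{Roy} the space $L^8_tL^4_x$ and the idea of placing the low frequencies in $L^\infty_x$ and the forcing term in $L^1_tL^2_x$.
\end{rem}

\begin{rem}
The other devices also have antecedents. Identity \eqref{Eqn:CET} is the cubic analogue of the one used by Constantin, E and Titi \cite{CET} for the Euler equations. Summing Strichartz estimates over intervals whose length depends on the frequency is a technique that we take from Burq, G\'erard and Tzvetkov \cite{BGT} and from Koch and Tzvetkov \cite{KT}. Sobolev norms are recovered by summing a one-parameter family of conserved quantities in, for example, \cite{KVZ}. The energy of a smooth truncation and the corresponding commutator also occur in recent work on Schr\"odinger equations, such as \cite{Wang}.
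\end{rem}

\section{Notation}\label{Sec:Notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\T^2)$ and $\hat f(n):=\int_{\T^2}f(x)e^{-2\pi in\cdot x}\,dx$. The letters $K,M,N$ always denote elements of $\{1,2,4,\dots\}$.

Fix a smooth radial function $\chi:\R^2\to[0,1]$ with $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. Its inverse Fourier transform $\varphi$ is a real Schwartz function of integral one. With $\varphi_M(y):=M^2\varphi(My)$, set
\[
S_Mf(x):=\int_{\R^2}\varphi_M(y)f(x-y)\,dy,
\qquad\text{so that}\qquad \widehat{S_Mf}(n)=\chi(n/M)\hat f(n).
\]
Let $P_1:=S_1$ and $P_K:=S_K-S_{K/2}$ for $K\ge2$. Then $S_M=\sum_{K\le M}P_K$, and $P_Kf$ has frequencies $\langle n\rangle\sim K$. For $1\le p\le q\le\infty$, Bernstein's inequalities read
\begin{equation}\label{Eqn:Bern}
\|S_Kf\|_q+\|P_Kf\|_q\lesssim K^{\frac2p-\frac2q}\|f\|_p,
\qquad \|\nabla P_Kf\|_p\lesssim K\|P_Kf\|_p.
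\end{equation}
The Cauchy--Schwarz inequality, applied to the Fourier series, gives
\begin{equation}\label{Eqn:Log}
\|S_Mf\|_\infty^2\lesssim\lambda_M\|S_Mf\|_{H^1}^2,\qquad\lambda_M:=1+\log M.
\end{equation}

The only dispersive input is the following classical estimate. It is proved on $\R^2$ in \cite{GV,LS}, and it carries over to $\T^2$ by finite speed of propagation.

\begin{prop}[Strichartz estimate]
If $\partial_{tt}z-\Delta z=F$ on $J\times\T^2$, where $J=[a,b]$ and $|J|\le1$, then
\begin{equation}\label{Eqn:Strich}
\|z\|_{L^8_tL^4_x(J)}\lesssim\|(z(a),\partial_tz(a))\|_{\HH^{3/8}}+\|F\|_{L^1_tH^{-5/8}_x(J)}.
\end{equation}
\end{prop}

\section{General strategy}\label{Sec:Strategy}

By the local theory and the symmetry $t\mapsto-t$, Theorem \ref{Thm:Main} is a consequence of the following a priori bound.

\begin{prop}\label{Prop:Apriori}
Let $s>\frac25$ and $0<T<\infty$. If $u$ is an $\HH^s$ solution on $[0,T)$, then $(u,\partial_tu)$ is bounded in $\HH^s$ on $[0,T)$.
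\end{prop}

We assume that $\frac25<s<1$ until Subsection \ref{Subsec:High}, which treats $s\ge1$. Define
\[
\beta:=s-\frac25>0,\qquad
Y_N(t):=\Big(\sum_{M\ge N}M^{2s-2}E(S_Mu(t))\Big)^{\frac12},\qquad A:=Y_1(0).
\]
By Proposition \ref{Prop:Sobolev} below, $Y_N$ is finite and continuous on $[0,T)$ and controls the $\HH^s$ norm. It is thus enough to find one $N$ for which $Y_N<A+1$ on $[0,T)$.

Suppose that a given $N$ does not have this property. Since $Y_N(0)\le A$, there is a first time $\tau\in(0,T)$ with $Y_N(\tau)=A+1$. In particular,
\begin{equation}\label{Eqn:Boot}
E(S_Mu(t))\le(A+1)^2M^{2-2s}\qquad\text{for all } M\ge N,\ t\in[0,\tau].
\end{equation}
From \eqref{Eqn:Boot} we shall deduce that
\begin{equation}\label{Eqn:Goal}
Y_N(\tau)\le A+CN^{-\beta},\qquad C=C(s,T,A),
\end{equation}
which is a contradiction if $N$ is large. In the rest of the paper, implicit constants may depend on $s$, $T$ and $A$, but never on $K$, $M$, $N$ or $\tau$.

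\section{The kinetic bounds}\label{Sec:Kinetic}

We first collect what \eqref{Eqn:Boot} gives at a fixed time.

\begin{prop}
Assume \eqref{Eqn:Boot}. Let $M\ge N$ and $K\le M$. At every time in $[0,\tau]$,
\begin{align}
\|S_Mu\|_\infty&\lesssim\lambda_M^{1/2}M^{1-s},\label{Eqn:Sup}\\
\|P_Ku\|_{H^1}+\|P_K\partial_tu\|_2&\lesssim M^{1-s},\label{Eqn:Kin}\\
\|P_K(u^3)\|_2&\lesssim\lambda_MK^{-1}M^{3-3s}.\label{Eqn:Force}
\end{align}
\end{prop}

\begin{proof}
Write $v:=S_Mu$ and $w:=u-v$. Since $\|v\|_2\le\|v\|_4$, \eqref{Eqn:Boot} gives
\[
\|v\|_{H^1}+\|\partial_tv\|_2\lesssim M^{1-s}.
\]
Together with \eqref{Eqn:Log}, this proves \eqref{Eqn:Sup}. The same bound at scale $2M$ proves \eqref{Eqn:Kin}, because $P_K=P_KS_{2M}$.

The case $K=M$ of \eqref{Eqn:Kin} shows that $\|P_{M'}u\|_2\lesssim(M')^{-s}$ for every dyadic $M'\ge N$. Summing over $M'>M$, and using Bernstein's inequality and $s>\frac13$, we get
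\[
\|w\|_2\lesssim M^{-s},\qquad\|w\|_3\lesssim M^{\frac13-s}.
\]
Now expand $u^3=(v+w)^3$. By \eqref{Eqn:Bern} and H\"older's inequality,
\begin{align*}
\|P_K(u^3)\|_2
&\lesssim K^{-1}\|v^3\|_{H^1}+\|v^2w\|_2+K\|3vw^2+w^3\|_1\\
&\lesssim K^{-1}\|v\|_\infty^2\|v\|_{H^1}+\|v\|_\infty^2\|w\|_2
+K\big(\|v\|_\infty\|w\|_2^2+\|w\|_3^3\big)\\
&\lesssim\lambda_M\big(K^{-1}M^{3-3s}+M^{2-3s}+KM^{1-3s}\big).
\end{align*}
The first term is the largest, since $K\le M$.
\end{proof}

\section{Preliminaries}\label{Sec:Prelim}

The two results of this section use neither the equation nor \eqref{Eqn:Boot}. Their constants depend at most on $s$.

\subsection{Estimate of Sobolev norms}

\begin{prop}\label{Prop:Sobolev}
For every $N$, the function $Y_N$ is finite and continuous on $[0,T)$, and
\[
\|(u(t),\partial_tu(t))\|_{\HH^s}\lesssim N^{1-s}(1+Y_N(t)).
\]
\end{prop}

\begin{proof}
We have $Y_N^2=\frac12p(u,\partial_tu)^2+\frac14q(u)^4$, where the seminorms $p$ and $q$ are defined by
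\begin{align*}
p(f,g)^2&:=\sum_{M\ge N}M^{2s-2}\big(\|\nabla S_Mf\|_2^2+\|S_Mg\|_2^2\big),\\
q(f)^4&:=\sum_{M\ge N}M^{2s-2}\|S_Mf\|_4^4.
\end{align*}
As $s<1$, summing a geometric series gives
\[
\sum_{M\ge N}M^{2s-2}\chi(n/M)^2\sim\max(N,|n|)^{2s-2}.
\]
Since $\langle n\rangle\lesssim\max(N,|n|)\le N\langle n\rangle$, Plancherel's theorem yields
\[
p(f,g)\lesssim\|(f,g)\|_{\HH^s}\lesssim N^{1-s}p(f,g)+|\hat f(0)|.
\]
Moreover $|\hat f(0)|\le\|S_Nf\|_4\le N^{\frac{1-s}2}q(f)$, and the stated inequality follows.

The embedding $H^{1/2}\subset L^4$ gives $\|S_Mf\|_4^4\lesssim M^{\max(2-4s,0)}\|f\|_{H^s}^4$, whence
\[
q(f)^4\lesssim\sum_MM^{-2\min(s,1-s)}\|f\|_{H^s}^4\lesssim\|f\|_{H^s}^4.
\]
So $p$ and $q$ are bounded seminorms on $\HH^s$. They are therefore continuous, and so is $Y_N$.
\end{proof}

\subsection{Estimate of the commutator}

\begin{prop}\label{Prop:Comm}
Let $f\in L^4(\T^2)$, $v:=S_Mf$ and
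\[
\omega=\omega_M(f):=M^{-1}\|\nabla v\|_4+\|f-v\|_4.
\]
Then
\[
\|S_M(f^3)-v^3\|_2\lesssim\|v\|_\infty\,\omega^2+M^{\frac12}\omega^3.
\]
\end{prop}

\begin{proof}
For $y\in\R^2$ let $d_y(x):=f(x-y)-v(x)$. Then
\[
f(x-y)^3=\big(v^3+3v^2d_y+3vd_y^2+d_y^3\big)(x).
\]
Integrate against $\varphi_M(y)\,dy$. The linear term drops out, because $\int\varphi_M(y)d_y\,dy=S_Mf-v=0$. Hence
\begin{equation}\label{Eqn:CET}
S_M(f^3)-v^3=3v\int_{\R^2}\varphi_M(y)d_y^2\,dy+\int_{\R^2}\varphi_M(y)d_y^3\,dy=:X_1+X_2.
\end{equation}
We have
\[
\|d_y\|_4\le\|v(\cdot-y)-v\|_4+\|f-v\|_4\le(1+M|y|)\,\omega,
\]
and $\int|\varphi_M(y)|(1+M|y|)^3\,dy$ is a finite constant independent of $M$. By Minkowski's inequality,
\[
\|X_1\|_2\lesssim\|v\|_\infty\,\omega^2,\qquad\|X_2\|_{4/3}\lesssim\omega^3.
\]
The left-hand side of \eqref{Eqn:CET} has frequencies $|n|\le6M$, so it equals $S_{8M}X_1+S_{8M}X_2$. By \eqref{Eqn:Bern}, its $L^2$ norm is $\lesssim\|X_1\|_2+M^{\frac12}\|X_2\|_{4/3}$.
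\end{proof}

\section{Global existence for $s>\frac25$}\label{Sec:Global}

In the first three subsections we assume \eqref{Eqn:Boot} and prove \eqref{Eqn:Goal}.

\subsection{The dispersive bounds}

\begin{prop}\label{Prop:Disp}
For every $M\ge N$ we have $\|\omega_M(u)\|_{L^8([0,\tau])}\lesssim M^{-\beta}$.
\end{prop}

\begin{proof}
Let $K\le M$, and let $J=[a,b]\subset[0,\tau]$ have length at most $KM^{-6/5}$, a number that does not exceed $1$. Apply \eqref{Eqn:Strich} to $P_Ku$, and insert \eqref{Eqn:Kin} and \eqref{Eqn:Force}:
\begin{align*}
\|P_Ku\|_{L^8_tL^4_x(J)}
&\lesssim K^{-\frac58}\Big(\|P_Ku(a)\|_{H^1}+\|P_K\partial_tu(a)\|_2+\|P_K(u^3)\|_{L^1_tL^2_x(J)}\Big)\\
&\lesssim K^{-\frac58}\big(M^{1-s}+\lambda_MM^{\frac95-3s}\big)
\lesssim K^{-\frac58}M^{1-s}.
\end{align*}
The last step holds because $\frac95-3s=1-s-2\beta$. We can cover $[0,\tau]$ by $O(M^{6/5}/K)$ such intervals. Adding the eighth powers, we obtain
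\begin{equation}\label{Eqn:Disp}
\|P_Ku\|_{L^8_tL^4_x([0,\tau])}
\lesssim\Big(\frac{M^{6/5}}K\Big)^{\frac18}K^{-\frac58}M^{1-s}
=\Big(\frac MK\Big)^{\frac34}M^{-\beta}.
\end{equation}
For $K>M$ we use \eqref{Eqn:Disp} with $M$ replaced by $K$, which gives the bound $K^{-\beta}$. By \eqref{Eqn:Bern}, $\omega_M(u)\lesssim\sum_K\min(K/M,1)\|P_Ku\|_4$. Therefore
\[
\|\omega_M(u)\|_{L^8([0,\tau])}
\lesssim\sum_{K\le M}\Big(\frac KM\Big)^{\frac14}M^{-\beta}+\sum_{K>M}K^{-\beta}
\lesssim M^{-\beta}.\qedhere
\]
\end{proof}

\begin{rem}
This is where $\frac25$ comes from. Up to logarithms, \eqref{Eqn:Kin} and \eqref{Eqn:Force} allow us to treat $P_Mu$ as a free wave for a time $M^{2s-1}$. For $s<\frac12$, summing over intervals of this length multiplies the free bound $M^{3/8-s}$ by $M^{(1-2s)/8}$. The product decays exactly when $s>\frac25$.
\end{rem}

\subsection{Variation of $E(S_Mu)$}

\begin{prop}\label{Prop:Var}
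There is $C=C(s,T,A)$ such that, for every $M\ge N$,
\[
E(S_Mu(\tau))^{\frac12}\le E(S_Mu(0))^{\frac12}+CM^{1-s-\beta}.
\]
\end{prop}

\begin{proof}
The function $v:=S_Mu$ is a trigonometric polynomial in $x$. It is $C^2$ in $t$ by \eqref{Eqn:Duhamel}, since $u^3\in C_tL^1_x$. It solves
\[
\partial_{tt}v-\Delta v+v^3=-R,\qquad R:=S_M(u^3)-v^3.
\]
Hence
\[
\frac d{dt}E(v)=-\int_{\T^2}R\,\partial_tv\,dx\le(2E(v))^{\frac12}\|R\|_2,
\]
and so $E(v(\tau))^{1/2}\le E(v(0))^{1/2}+\int_0^\tau\|R\|_2\,dt$. By Proposition \ref{Prop:Comm}, \eqref{Eqn:Sup}, Proposition \ref{Prop:Disp} and H\"older's inequality in time,
\[
\int_0^\tau\|R\|_2\,dt\lesssim\lambda_M^{1/2}M^{1-s-2\beta}+M^{\frac12-3\beta}\lesssim M^{1-s-\beta}.
\]
For the second term we used $(\frac12-3\beta)-(1-s-\beta)=\frac3{10}-s<0$.
\end{proof}

\subsection{Total variation and global existence for $\frac25<s<1$}

Multiply the inequality of Proposition \ref{Prop:Var} by $M^{s-1}$ and take the $\ell^2$ norm over dyadic $M\ge N$. This gives
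\[
Y_N(\tau)\le Y_N(0)+C\Big(\sum_{M\ge N}M^{-2\beta}\Big)^{\frac12}\le A+C'N^{-\beta},
\]
which is \eqref{Eqn:Goal}. Proposition \ref{Prop:Apriori} is proved for $\frac25<s<1$.

\subsection{The case $s\ge1$}\label{Subsec:High}

This case is classical, and we include it for completeness. By \eqref{Eqn:Duhamel}, if $r\le s$ and $u^3$ is bounded in $H^{r-1}$ on $[0,T)$, then $(u,\partial_tu)$ is bounded in $\HH^r$ on $[0,T)$. The case already proved bounds $u$ in $H^{2/3}\subset L^6$, so we may take $r=1$. Next,
\[
\|u^3\|_{H^{1/2}}\lesssim\|u^3\|_{W^{1,4/3}}\lesssim\|u\|_8^2\|u\|_{H^1}\lesssim\|u\|_{H^1}^3,
\]
so we may take $r=\min(s,\frac32)$. For $r>1$ the space $H^r$ is an algebra, so a bound in $\HH^r$ gives a bound in $\HH^{\min(s,r+1)}$. We reach $r=s$ in finitely many steps. This completes the proof of Proposition \ref{Prop:Apriori}, and hence of Theorem \ref{Thm:Main}. \qed

\end{document}
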